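\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{xcolor}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\setlist[itemize]{leftmargin=1.5em,itemsep=2pt,topsep=4pt}
\newtcolorbox{questionbox}{colback=gray!6,colframe=gray!30,boxrule=0.4pt,before skip=6pt,after skip=6pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Ranking}{\textnormal{\textsc{Ranking}}}
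\newcommand{\Push}{\operatorname{Push}}
\newcommand{\Jump}{\operatorname{Jump}}
\newcommand{\code}{\operatorname{code}}

\title{Ranking Is at Most $5/9$-Competitive for\\Online Bipartite Matching with Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \Ranking{} algorithm for online bipartite matching when a matched resource returns after a usage duration. Without reuse, \Ranking{} attains the optimal competitive ratio $1-1/e$. With reuse, Bei, Tang, and Wu (2026) proved a ratio of $0.5119$ and asked for the tight value. No upper bound below $1-1/e$ was known.

We prove that \Ranking{} is at most $5/9$-competitive, even when the resources are unweighted and share one deterministic duration. Its ratio therefore lies between $0.5119$ and $0.5556$, closer to that of deterministic greedy than to $1-1/e$. The upper bound holds for all priority orders on a single instance, and for every inventory size. Since $1-1/e$ is attainable with a common duration (Cheng, 2026), fixed priorities are strictly suboptimal for reusable resources.

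The proof has two parts. We first show that an oblivious adversary can use return times as memory. A fixed request sequence makes each resource record the ordered list of resources above it, after which \Ranking{} executes any prescribed random-order greedy matching rule, with arbitrary history-dependent tie-breaking. We then construct a graph and such a rule that matches only a $5/9+o(1)$ fraction of the vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A rental car, a server, or a hospital bed is lent to a customer and later comes back. A platform that allocates such resources must serve each request without knowing which requests will arrive before the resource returns. One of the simplest policies is to order the resources once and always hand out the first suitable one that is free. This policy needs no information about usage durations, and it can be implemented by posting a static price on each resource~\cite{EFFS21}.

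The standard model for this problem is \emph{online bipartite matching with reusable resources}~\cite{Gong22,Delong24}. Requests arrive in an order fixed by an oblivious adversary, and each reveals a set of compatible resources. The algorithm may assign the request to an available compatible resource, which is then busy for its usage duration. We compare the number of served requests with the offline optimum.

When resources never return, a fixed order is all that is needed. The \Ranking{} algorithm of Karp, Vazirani, and Vazirani~\cite{KVV90} draws the order uniformly at random, and its competitive ratio $1-1/e$ is the best possible. For reusable resources, the strongest known guarantees come from algorithms that change their priorities over time. With a common deterministic duration, Delong et al.~\cite{Delong24} obtained $0.589$ by periodic reranking, Chowdhury~\cite{Chowdhury26} improved its analysis to $0.5994$, and Cheng~\cite{Cheng26} reached $1-1/e$ with a policy that suspends and restores ranks.

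It has not been known whether these modifications improve the algorithm or only simplify its analysis. Delong et al.\ give an example that explains why a fixed order is hard to analyze, and note that it yields no upper bound. Bei, Tang, and Wu~\cite{BTW26} proved that \Ranking{} itself is $(5-2\sqrt3)/3\approx0.5119$-competitive for unweighted resources, even with stochastic durations. Their main open problem is its tight ratio, already for a common deterministic duration. The only upper bound was the value $1-1/e$ inherited from the nonreusable case. This leaves two questions.

\begin{questionbox}
\textbf{Question 1.}\quad Is \Ranking{} still $(1-1/e)$-competitive when resources are reusable, at least with a common deterministic duration?
\end{questionbox}

\begin{questionbox}
\textbf{Question 2.}\quad Can any algorithm with a fixed priority order attain $1-1/e$, or must priorities change over time?
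\end{questionbox}

\subsection{Our Results}

Our main theorem answers both questions. Write $\ALG_\pi$ for the number of requests served when each request goes to the first available compatible resource in the order $\pi$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there is an unweighted unit-inventory instance with a common deterministic duration such that $\OPT>0$ and
\[
    \ALG_\pi\le\Bigl(\frac59+\varepsilon\Bigr)\OPT
    \qquad\text{for every priority order }\pi.
\]
In particular, the competitive ratio of \Ranking{} is at most $5/9$.
\end{theorem}

Together with~\cite{BTW26}, this places the ratio of \Ranking{} in the interval $[0.5119,\,0.5556]$, for common, heterogeneous, and stochastic durations alike. The previous interval was $[0.5119,\,0.6322]$. We do not determine the exact value.

Theorem~\ref{thm:main} shows that \Ranking{} is strictly worse in the worst case than periodic reranking. Since one instance defeats every order, the bound also applies to an order chosen with full knowledge of the requests. It covers Perturbed Greedy~\cite{AGKM11} as well, which follows a fixed order when the weights are equal. Larger inventories do not help.

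\begin{corollary}\label{cor:inventory}
For every integer $c\ge1$, Theorem~\ref{thm:main} remains true when each resource has $c$ units and the priority order is an order of the resources.
\end{corollary}

The proof identifies what \Ranking{} does in the long run. Consider a one-shot process on a bipartite graph $H$. The resources arrive in random order, and each must take a free neighbor if it has one. A \emph{greedy rule} $g$ decides which neighbor, as an arbitrary function of the sequence of arrivals so far. Let $M_g(\pi)$ be the resulting matching. An input is \emph{eventually periodic} if, after a finite setup, it repeats one pattern of requests whose length equals the usage duration. Formal definitions are in Sections~\ref{sec:model} and~\ref{sec:periodic}.

\begin{theorem}[Simulation]\label{thm:simulation}
For every bipartite graph $H$ and every greedy rule $g$ on $H$, there is an eventually periodic input with pattern graph $H$ that has the following property. For every priority order $\pi$, the assignments made in each period are exactly $M_g(\pi)$.
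\end{theorem}

The converse also holds (Proposition~\ref{prop:settle}). Hence the worst long-run ratio of \Ranking{} on eventually periodic inputs equals the worst ratio of a greedy rule in random order. With a fixed tie-breaking order, random-order greedy is $(1-1/e)$-competitive~\cite{KVV90,GM08}. We show that history-dependent tie-breaking is much more harmful.

\begin{theorem}[Adaptive tie-breaking]\label{thm:ties}
For every $\varepsilon>0$, there is a bipartite graph $H$ with $N$ resources and a perfect matching, and a greedy rule $g$ on $H$, such that $\E|M_g(\pi)|\le(5/9+\varepsilon)N$ for a uniformly random order $\pi$.
\end{theorem}

\subsection{Technical Overview}

\paragraph{Return times as memory.}
A resource that is used again whenever it returns keeps its \emph{phase}, the time of its uses modulo the duration. The adversary can maintain a phase indefinitely by sending requests that are compatible with that resource alone. A request shared by two resources changes the phase of the loser, and only if both are available at that moment. This gives a conditional instruction: if $u$ is in a given state and has higher priority than $v$, then advance the state of $v$. The adversary never sees the outcome, but later instructions act on it. We build a program after which the phase of each resource encodes the ordered list of resources above it.

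\paragraph{From phases to tie-breaking.}
After this setup, we repeat the requests of $H$ in every period. Each resource has been arranged to return just before the neighbor that $g$ prescribes for it, so it takes that neighbor in every period. The priorities never change, so the setup is needed only once, and its reward becomes negligible over a long horizon. This is the step that reranking would defeat.

\paragraph{Postponing unhelpful matches.}
It remains to choose $H$ and $g$. As in~\cite{BTW26}, we give each resource its own request and distinguish whether that request is taken before or after its owner arrives. Taking it before can block the owner. If every arrival blocked someone, the unblocked fraction at time $y\in[0,1]$ would be $1-y$, and the ratio would be $1/2$.

The obstacle is that the graph is fixed in advance. Among the requests intended to be taken at time $y$, a fraction $y$ belong to owners that have already arrived. These leftover requests must be removed before their other neighbors can be blocked. In the classical triangular instance, they are removed as they are encountered, and the unblocked fraction is $e^{-y}$. An adaptive rule can skip them and remove them only when necessary, which in many cases is never. We give a schedule for this work under which the unblocked fraction is $1-y+\frac29y^3$. Its integral is $5/9$.

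\subsection{Related Work}

\paragraph{Classical online matching.}
The analyses of \Ranking{} in~\cite{KVV90,BM08,DJK13} rely on a monotonicity property: adding a resource cannot turn a served request into an unserved one. Section~\ref{sec:periodic} has a two-resource example in which reuse breaks this property. Liang et al.~\cite{Liang23} proved a related negative result for a different extension, showing that Perturbed Ranking is not $(1-1/e)$-competitive for AdWords with unknown budgets. Eden, Feige, and Feldman~\cite{EFF22} study the best fixed priority order for a known graph without reuse. See~\cite{HTW24} for a survey.

\paragraph{Reusable resources.}
Greedy is $1/2$-competitive, also with stochastic durations~\cite{Gong22}. For large inventories, policies that respond to inventory levels approach $1-1/e$~\cite{GIU25,Chowdhury26}. Corollary~\ref{cor:inventory} shows that a fixed order of the resources cannot do so. The closest work to ours is that of Bei, Tang, and Wu~\cite{BTW26}. We use their resource-by-resource view of \Ranking{} and their notion of owners. They embed \Ranking{} into a random-order greedy process to obtain a guarantee. Theorem~\ref{thm:simulation} gives an embedding in the opposite direction.

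\paragraph{Random-order greedy.}
Korula, Mirrokni, and Zadimoghaddam~\cite{KMZ18} showed that greedy beats $1/2$ for submodular welfare in random order. Buchbinder et al.~\cite{BFFG20} extended this to partition matroids, where they also proved an upper bound of $0.576$ for greedy. That upper bound does not directly transfer to \Ranking{}, because the schedules of a reusable resource form a very restricted set family. Theorem~\ref{thm:ties} uses only a matching objective, which is what allows it to be simulated.

\subsection{Organization}
Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:periodic} treats periodic inputs as a warm-up. We prove Theorem~\ref{thm:simulation} in Section~\ref{sec:program} and Theorem~\ref{thm:ties} in Section~\ref{sec:ties}. Section~\ref{sec:main} combines them. Appendix~\ref{app:ineq} verifies two one-variable inequalities.

\section{Model and Preliminaries}\label{sec:model}

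\paragraph{Instances.}
An instance has a finite set $V$ of resources, an integer duration $d\ge1$, and one request at each time $1,\ldots,T$. Each request has a possibly empty set of compatible resources. All resources start available, and a resource used at time $t$ is next available at time $t+d$. Each served request earns one. We write $\OPT$ for the maximum offline reward. Durations are deterministic, so this is also the nonanticipatory benchmark of~\cite{BTW26}.

\paragraph{Priority orders.}
For an order $\pi=(v_1,\ldots,v_{|V|})$, we write $u\prec v$ if $u$ comes before $v$, and call $u$ a \emph{predecessor} of $v$. Let $\pi_v$ be the prefix of $\pi$ that ends with $v$. The \emph{execution of $\pi$} assigns each request to its first available compatible resource, if there is one, and earns $\ALG_\pi$. \Ranking{} executes a uniformly random order.

\paragraph{Batches.}
It is convenient to allow several requests at one time. A \emph{batched instance} has an ordered, possibly empty list of requests at each time $0,1,\ldots,T-1$. A resource used at time $t$ is unavailable for the rest of that batch and returns before the batch at time $t+d$. Two requests \emph{conflict} if they are too close in time to be served by the same unit of a resource. Batches do not make the adversary stronger.

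\begin{lemma}[Removing batches]\label{lem:batches}
Every batched instance can be converted into an instance with one request per time and a common duration. The conversion preserves the order of the requests and the conflicting pairs, and adds only requests with no compatible resource. It therefore preserves $\OPT$ and every $\ALG_\pi$.
\end{lemma}
\begin{proof}
Let $B\ge1$ bound the batch sizes. Move the $i$th request of batch $t$ to time $2Bt+i$, fill the remaining times with incompatible requests, and use the duration $d'=2Bd-B$. Requests whose batches are at least $d$ apart are now at distance at least $2Bd-(B-1)>d'$. Requests whose batches are at most $d-1$ apart are now at distance at most $2B(d-1)+(B-1)<d'$.
\end{proof}

We work with batched instances from now on. The next fact is the resource-by-resource representation of~\cite{BTW26}.

\begin{lemma}\label{lem:scan}
In the execution of $\pi$, resource $v$ scans the compatible requests that its predecessors do not serve, and accepts whenever it is available. In particular, its schedule depends on $\pi$ only through $\pi_v$.
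\end{lemma}
\begin{proof}
A request is served by a predecessor of $v$ exactly when some predecessor is available and compatible. Otherwise, it goes to $v$ exactly when $v$ is available and compatible. The last claim follows by induction on the position of $v$.
\end{proof}

\paragraph{Greedy rules.}
Let $H$ be a bipartite graph between $V$ and a nonempty finite set $R$ of requests. Let $N(v)$ be the neighborhood of $v$, and let $\nu(H)$ be the maximum matching size. A \emph{history} is a nonempty sequence of distinct resources, and $\Sigma$ is the set of all histories. A \emph{greedy rule} is a map $g:\Sigma\to R\cup\{\bot\}$ such that, for every history $(v_1,\ldots,v_k)$, the value $g(v_1,\ldots,v_k)$ belongs to
\[
    N(v_k)\setminus\{g(v_1,\ldots,v_j):j<k\}
\]
if this set is nonempty, and equals $\bot$ otherwise. The matching $M_g(\pi)$ consists of the pairs $(v,g(\pi_v))$ with $g(\pi_v)\ne\bot$. When discussing $g$, we say that the resources \emph{arrive} in the order $\pi$, and that a request is \emph{free} until some resource takes it.

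\section{Warm-Up: Periodic Inputs}\label{sec:periodic}

We first explain why greedy rules arise. An \emph{eventually periodic input} begins with a finite \emph{setup}, consisting of batches at times $0,\ldots,T_0-1$. It continues with infinitely many \emph{periods}, each containing the same sequence of $d$ batches. Its \emph{pattern graph} $H$ is the compatibility graph between $V$ and the requests of one period.

Here is a small example with $d=2$. The setup has a request compatible with $u$ and $v$ at time $0$, and a request compatible only with $v$ at time $1$. Each period has requests $r_1$ and $r_2$ at consecutive times, both compatible only with $v$. If $v\prec u$, then $v$ is used at time $0$ and serves $r_1$ in every period. If $u\prec v$, then $v$ is used at time $1$ and serves $r_2$ in every period. Thus the choice of $v$ depends forever on a resource that is adjacent to neither option. Moreover, inserting $u$ above $v$ turns the served request $r_1$ into an unserved one.

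In general, the execution always settles into a greedy rule.

\begin{proposition}\label{prop:settle}
For every eventually periodic input, there is a greedy rule $g$ on its pattern graph such that the execution of every order $\pi$ produces $M_g(\pi)$ in all but finitely many periods.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:scan}, we may define $g(\pi_v)$ by induction on the length of $\pi_v$. Suppose that from some period on, each predecessor $u$ of $v$ serves exactly $g(\pi_u)$, or nothing if this value is $\bot$. Let $F$ be the set of neighbors of $v$ that they leave. If $F$ is empty, then $v$ is not used again, and we put $g(\pi_v)=\bot$. Otherwise, $v$ is used at some later time $t$. At each of the times $t+d,t+2d,\ldots$, it returns to a copy of the same batch and takes the first request of $F$ in that batch. Let $g(\pi_v)$ be this request.
\end{proof}

Let $I_L$ be the instance formed by the setup and the first $L$ periods. A resource is used at most once per period, and any matching of $H$ can be repeated in every period. Hence $\OPT(I_L)=L\nu(H)+O(1)$ as $L\to\infty$. If $\nu(H)>0$ and the executions settle into the rule $g$, then
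\begin{equation}\label{eq:longrun}
    \lim_{L\to\infty}\frac{\E[\ALG_\pi(I_L)]}{\OPT(I_L)}
      =\frac{\E|M_g(\pi)|}{\nu(H)},
\end{equation}
where $\pi$ is uniformly random. The next section shows that every greedy rule occurs in this way.

\section{Programming the Return Times}\label{sec:program}

We prove Theorem~\ref{thm:simulation} in three steps. We store a state in the return time of each resource. We then implement a conditional jump between states. Finally, we use these jumps to make each resource record its history. The requests we construct never depend on $\pi$, and every statement holds for all orders simultaneously.

\subsection{Storing a State}

Fix an integer $m\ge2$ and let $d=2m$. Consider a setup occupying times $0,\ldots,T-1$. After executing $\pi$ on it, let $\tau_v$ be the first time, at or after $T$, at which $v$ is available. Thus $T\le\tau_v<T+d$. We say that the setup \emph{stores} the states $x_v(\pi)\in\Z_m$ with \emph{offsets} $\delta_v\in\Z_d$ if
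\begin{equation}\label{eq:store}
    \tau_v\equiv\delta_v+2x_v(\pi)\pmod d
    \qquad\text{for all $v$ and $\pi$.}
\end{equation}
The offsets do not depend on $\pi$, so the adversary knows them. The empty setup stores any states $x_v$ that are independent of $\pi$, with offsets $\delta_v=-2x_v$.

A request is \emph{private} to $v$ if $v$ is its only compatible resource.

\begin{lemma}[Alignment]\label{lem:align}
A setup that stores some states can be extended so that it stores the same states, has any prescribed offsets, and has any prescribed length modulo $d$.
\end{lemma}
\begin{proof}
We use two operations. A \emph{tick} appends one batch at time $T$, containing a private request for each $v$ with $\delta_v\equiv T\pmod 2$. If $\tau_v=T$, then \eqref{eq:store} shows that $v$ has a request in this batch, so $\tau_v$ becomes $T+d$. Otherwise, $\tau_v$ is unchanged. A tick therefore preserves all states and offsets.

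A \emph{shift} of $v$ increases $\delta_v$ by one. After at most one tick, we have $T\equiv\delta_v\pmod2$, and hence $\tau_v\in\{T,T+2,\ldots,T+d-2\}$. Append $d$ batches in which the other resources receive the same requests as in $d$ ticks, while $v$ receives private requests at times $T+1,T+3,\ldots,T+d-1$. Resource $v$ is used exactly once, at time $\tau_v+1$. So its state is unchanged relative to the offset $\delta_v+1$.

Use shifts to set the offsets, and then ticks to set the length.
\end{proof}

\subsection{Conditional Jumps}

One shared request is enough to implement a test.

\begin{lemma}[Push]\label{lem:push}
Let $u\ne v$ and $a,b\in\Z_m$. A setup that stores some states can be extended to perform the following instruction, leaving all other states unchanged:
\[
    \Push(u,a;v,b):\qquad
    \text{if $x_u=a$, $u\prec v$, and $x_v=b$, then set $x_v$ to $b+1$.}
\]
\end{lemma}
\begin{proof}
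By Lemma~\ref{lem:align}, assume that $\delta_u+2a\equiv\delta_v+2b\equiv T\pmod d$. Then $\tau_u$ and $\tau_v$ lie in $\{T,T+2,\ldots,T+d-2\}$. Moreover, $\tau_u=T$ exactly when $x_u=a$, and $\tau_v=T$ exactly when $x_v=b$.

Append $d+1$ batches, at times $T,\ldots,T+d$. Resources other than $u$ and $v$ receive the same requests as in $d+1$ ticks. The remaining requests are:
\begin{itemize}
    \item one request at time $T$ that is compatible with exactly $u$ and $v$;
    \item private requests for $u$ at times $T+1,T+3,\ldots,T+d-1$;
    \item private requests for $v$ at times $T+2,T+4,\ldots,T+d$.
\end{itemize}

Consider $u$. If $\tau_u>T$, then $u$ is used at time $\tau_u+1$ and returns at time $\tau_u+1+d$. If $\tau_u=T$, then it is used at time $T$ or $T+1$. It has no request at time $T+d$, so in both cases its first available time after the extension is $T+1+d$. Thus $\tau_u$ always increases by $d+1$, and $x_u$ is unchanged relative to the new offset $\delta_u+1$.

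Now consider $v$, whose offset we keep. It is used at time $\tau_v$ unless it loses the shared request to $u$. It loses exactly when $x_v=b$, $x_u=a$, and $u\prec v$. In that case it is used at time $T+2$, and its state becomes $b+1$. In all other cases its uses occur at times congruent to $\tau_v$ modulo $d$, including a second use at time $T+d$ if it was used at time $T$. Its state is then unchanged.
\end{proof}

States are cyclic, so repeated pushes reach any destination.

\begin{lemma}[Jump]\label{lem:jump}
Let $u\ne v$ and $a,c\in\Z_m$. A setup that stores some states can be extended to perform the following instruction, leaving all other states unchanged:
\[
    \Jump(u,a;v,c):\qquad
    \text{if $x_u=a$ and $u\prec v$, then set $x_v$ to $c$.}
\]
\end{lemma}
\begin{proof}
Perform $\Push(u,a;v,b)$ for $b=c+1,c+2,\ldots,c+m-1$, in this order. The state of $u$ never changes. If $x_u\ne a$ or $v\prec u$, nothing happens. Otherwise, a state $x_v=c$ is never touched, while any other state is advanced one step at a time until it reaches $c+m=c$.
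\end{proof}

\subsection{Recording the Priority Order}

We next run a longest-chain computation. The longest sequence that ends at $v$ and respects the priority order is $\pi_v$ itself.

\begin{lemma}[Recording]\label{lem:record}
For every injective map $\code:\Sigma\to\Z_m$, there is a setup that stores the states $x_v(\pi)=\code(\pi_v)$.
\end{lemma}
\begin{proof}
Say that $v$ \emph{holds} the history $\sigma$ if $x_v=\code(\sigma)$. Start with the empty setup, in which each $v$ holds the one-element history $(v)$. Process all histories $\sigma$ in order of nondecreasing length. For each $\sigma$, with last element $u$, and each $v$ not in $\sigma$, perform
\[
    \Jump\bigl(u,\code(\sigma);\,v,\code(\sigma v)\bigr),
\]
where $\sigma v$ is $\sigma$ followed by $v$. This instruction \emph{fires} if $u$ holds $\sigma$ and $u\prec v$.

Fix $\pi=(v_1,v_2,\ldots)$, and call a history \emph{increasing} if its elements appear in that order in $\pi$. Each resource always holds an increasing history that ends with itself. This is true initially, and is preserved whenever an instruction fires.

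We claim that once all histories of length at most $k-1$ have been processed, $v_k$ holds $(v_1,\ldots,v_k)$ and keeps it. For $k=1$, no instruction can change the state of $v_1$. Let $k\ge2$. If an instruction for $\sigma$ and $v_k$ fires, then $\sigma$ is an increasing history of predecessors of $v_k$. Hence either $\sigma$ has length less than $k-1$, or $\sigma=(v_1,\ldots,v_{k-1})$. By induction, $v_{k-1}$ holds the latter history when it is processed. The corresponding instruction for $v_k$ therefore fires, and it is the last one to do so.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Write $R=\{r_1,\ldots,r_q\}$ and $r_0=\bot$. Let $s=|\Sigma|$, $m=(q+1)s$, and $d=2m$. Choose an injective code such that
\[
    is\le\code(\sigma)<(i+1)s
    \qquad\text{whenever }g(\sigma)=r_i.
\]
By Lemmas~\ref{lem:record} and~\ref{lem:align}, there is a setup that stores the states $\code(\pi_v)$ with all offsets zero and has length $T_0\equiv0\pmod d$. Then $\tau_v=T_0+2\code(\pi_v)$.

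For each $k\ge0$ and $1\le i\le q$, place a copy of $r_i$ at time
\[
    T_0+kd+2(i+1)s-1,
\]
with its neighbors in $H$ as the compatible resources. There are no other requests after the setup. This input is eventually periodic with pattern graph $H$.

We show by induction on the position of $v$ that, in every period, $v$ serves $g(\pi_v)$ and nothing else. If $g(\pi_v)=\bot$, then the predecessors of $v$ serve all its neighbors in every period, so $v$ serves nothing. Suppose that $g(\pi_v)=r_i$ with $i\ge1$. Then
\[
    T_0+2is\le\tau_v\le T_0+2(i+1)s-2,
\]
so the first request at or after $\tau_v$ is the first copy of $r_i$. This request is compatible with $v$. No predecessor serves a copy of $r_i$, because $g$ is a greedy rule. By Lemma~\ref{lem:scan}, $v$ takes the first copy. It returns exactly at the time of the next copy, and the same argument applies in every period.
\end{proof}

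\section{Adaptive Tie-Breaking}\label{sec:ties}

We now prove Theorem~\ref{thm:ties}. Every resource $v$ will own one request $r_v$. Its \emph{type} specifies a deadline by which all its neighbors should be taken. Its \emph{label} specifies which other resources are adjacent to $r_v$. We first choose the joint distribution of these two quantities, then define the graph and the rule, and finally check that all deadlines are met.

\subsection{Deadlines and Labels}

For $y\in[0,1]$, define
\begin{equation}\label{eq:S}
    S(y)=1-y+\frac29y^3,
    \qquad
    f(y)=-S'(y)=1-\frac23y^2,
\end{equation}
and
\begin{equation}\label{eq:phi}
    \varphi(y)=\min\Bigl\{1,\frac{5y}{5-2y}\Bigr\},
    \qquad
    \psi(y)=\frac{5y}{5+2y}.
\end{equation}
Note that $\int_0^1S(y)\,dy=5/9$ and $\varphi(y)\ge y$. For $x,z\in[0,1]$, we have $\varphi(x)<z$ exactly when $x<\psi(z)$. For $y<1$, put
\[
    \Lambda(y)=\int_0^y\frac{x}{1-x}\,dx.
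\]
We use two inequalities, both proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:ineq}
For every $y\in[0,1]$,
\begin{align}
    (1-y)f(y)&\le S(\varphi(y)),\label{eq:capture}\\
    f(y)\bigl(1-y+\Lambda(\psi(y))\bigr)&\le S(y).\label{eq:total}
\end{align}
\end{lemma}

Informally, $(1-y)f(y)$ is the rate at which we must take the requests of owners that have not yet arrived. Inequality~\eqref{eq:capture} says that resources with deadlines after $\varphi(y)$ arrive fast enough to do this. The term $f(y)\Lambda(\psi(y))$ bounds the rate at which leftover requests must be removed. Inequality~\eqref{eq:total} says that the unblocked arrivals suffice for both jobs.

Let $X$ be a random \emph{deadline} in $[0,1]\cup\{\infty\}$ with $\Prb[X>y]=S(y)$. Thus $X$ has density $f$ on $[0,1]$ and equals $\infty$ with probability $S(1)=2/9$. Given $X=x\le1$, let $Z$ be distributed as a fresh copy of $X$ conditioned on exceeding $\varphi(x)$. Then $Z>X$, the conditional density of $Z$ on $(\varphi(x),1]$ is $f(z)/S(\varphi(x))$, and
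\begin{equation}\label{eq:tail}
    \Prb[Z>z\mid X=x]\le\frac{S(z)}{S(\varphi(x))}
    \qquad(0\le z\le1).
\end{equation}

\subsection{The Graph and the Rule}

Fix an integer $K\ge1$. Put $y_j=j/K$, $J_j=(y_{j-1},y_j]$ for $1\le j\le K$, and $J_{K+1}=\{\infty\}$. For $1\le j\le K$ and $j\le i\le K+1$, let
\[
    \mu_{j,i}=\Prb[X\in J_j,\ Z\in J_i].
\]
All asymptotic notation in this section refers to a scale parameter $n\to\infty$, with $K$ fixed.

\paragraph{Resources.}
Create $\lfloor n\mu_{j,i}\rfloor$ resources of type $j$ and label $i$. Add $\lceil n(S(1)+2/K)\rceil$ resources of type $K+1$, which have no label. The extra mass $2/K$ will absorb the discretization error. For $1\le i\le K+1$, the number of resources of type at least $i$ is
\begin{equation}\label{eq:types}
    n\bigl(S(y_{i-1})+2/K\bigr)+O(1).
\end{equation}
In particular, the total number $N$ of resources is at least $n$ for large $n$.

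\paragraph{Requests and edges.}
Create one request $r_v$ for each resource $v$. It inherits the label of $v$, if $v$ has one. A resource $v$ of type $j$ is adjacent to $r_v$ and to every request with label at most $j$. The edges $(v,r_v)$ form a perfect matching of this graph $H$.

\paragraph{Tasks.}
Divide the arrival order into $K$ \emph{epochs}, where epoch $j$ consists of the positions in $((j-1)N/K,\,jN/K]$. Each labeled request $r_v$ becomes a \emph{task} of exactly one epoch. Suppose that $v$ has type $j$ and label $i$.
\begin{itemize}
    \item If $v$ does not arrive before epoch $j$, then $r_v$ is a \emph{capture task} of epoch $j$.
    \item If $v$ arrives before epoch $j$, then $r_v$ is a \emph{clearing task} of epoch $i$.
\end{itemize}
There is no epoch $K+1$, so its clearing tasks are never required to be done. The tasks of epoch $j$ are determined by the arrivals before that epoch. They all have label at least $j$, and the clearing tasks among them have label exactly $j$.

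\paragraph{The rule.}
A resource arriving in epoch $j$ looks at its free neighbors. If some of them are tasks of epoch $j$, it takes such a task with the largest label. Otherwise, it takes any free neighbor, if one exists. Remaining ties are broken by a fixed order. The choice depends only on the history, so this defines a greedy rule $g$.

\subsection{Meeting the Deadlines}

Call an order \emph{balanced} if the following holds for all $1\le j\le K$ and $j\le i\le K+1$:
\begin{equation}\label{eq:hall}
    \#\{\text{tasks of epoch $j$ with label}\ge i\}
    \le
    \#\{\text{arrivals in epoch $j$ with type}\ge i\}.
\end{equation}

\begin{lemma}[Blocking]\label{lem:block}
In a balanced order, for every $j\le K$, all resources of type $j$ that arrive after epoch $j$ are unmatched.
\end{lemma}
\begin{proof}
We first show that every task of an epoch $j\le K$ is taken by the end of that epoch. Suppose that a task with label $i$ is still free. Each resource of type at least $i$ that arrived in epoch $j$ was adjacent to this task. By the rule, it took another task of epoch $j$ with label at least $i$. These tasks are distinct, so the left side of \eqref{eq:hall} exceeds the right side, a contradiction.

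Now let $v$ have type $j$ and arrive after epoch $j$. Its own request is a capture task of epoch $j$. Any other neighbor $r_u$ has a label $i\le j$, and its owner has a type $j'\le i$. Thus $r_u$ is a task of epoch $j'$ or of epoch $i$. In every case, the neighbor is taken by the end of epoch $j$.
\end{proof}

It remains to count tasks and arrivals in a random order. Group the resources into classes by type and label. The number of members of a class that arrive in a given epoch is hypergeometric. Its mean is a $1/K$ fraction of the class size, up to $O(1)$, and its variance is $O(n)$. There are only $O(1)$ classes and epochs. By Chebyshev's inequality, with probability $1-o(1)$ all these counts are within $n^{2/3}$ of their means. We call such an order \emph{typical}.

\begin{lemma}[Enough arrivals]\label{lem:enough}
For all sufficiently large $n$, every typical order is balanced.
\end{lemma}
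\begin{proof}
We divide all counts by $n$ and omit errors of size $o(1)$. By \eqref{eq:types}, the right side of \eqref{eq:hall} is
\[
    \frac{S(y_{i-1})}{K}+\frac2{K^2}.
\]
It therefore suffices to bound the left side by $S(y_{i-1})/K+1/K^2$.

\emph{Capture tasks.}
A fraction $1-y_{j-1}$ of each class does not arrive before epoch $j$. So the mass of capture tasks of epoch $j$ with label at least $i$ is
\begin{align}
    A_{j,i}&=(1-y_{j-1})\,\Prb[X\in J_j,\ Z>y_{i-1}]\notag\\
    &\le\int_{J_j}(1-x)f(x)\,\Prb[Z>y_{i-1}\mid X=x]\,dx+\frac1{K^2}.\label{eq:A}
\end{align}
Here we used $1-y_{j-1}\le1-x+1/K$ on $J_j$, and $\Prb[X\in J_j]\le1/K$.

If $i>j$, there are no clearing tasks to count. By \eqref{eq:tail} and \eqref{eq:capture}, the integrand in \eqref{eq:A} is at most $S(y_{i-1})$. This gives the required bound.

\emph{Clearing tasks.}
Now let $i=j$. A fraction $y_{j'-1}$ of each class of type $j'$ arrives before epoch $j'$. So the mass of clearing tasks of epoch $j$ is
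\begin{align*}
    C_j=\sum_{j'\le j}y_{j'-1}\,\mu_{j',j}
    &\le\E\bigl[X\,\1\{X\le1,\ Z\in J_j\}\bigr]\\
    &=\int_{J_j}f(z)\int_0^{\psi(z)}\frac{x f(x)}{S(\varphi(x))}\,dx\,dz\\
    &\le\int_{J_j}f(z)\,\Lambda(\psi(z))\,dz,
\end{align*}
where the last step uses \eqref{eq:capture}. Bound the conditional probability in \eqref{eq:A} by one and apply \eqref{eq:total}. We obtain
\[
    A_{j,j}+C_j
    \le\int_{J_j}f(y)\bigl(1-y+\Lambda(\psi(y))\bigr)\,dy+\frac1{K^2}
    \le\frac{S(y_{j-1})}{K}+\frac1{K^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
By Lemmas~\ref{lem:block} and~\ref{lem:enough}, in a typical order only resources of type at least $j$ can be matched during epoch $j$. Hence
\[
    \frac{|M_g(\pi)|}{n}
    \le\sum_{j=1}^K\frac{S(y_{j-1})+2/K}{K}+o(1)
    \le\int_0^1S(y)\,dy+\frac3K+o(1).
\]
The second inequality holds because $S$ is decreasing and takes values in $[0,1]$. Orders that are not typical contribute $o(n)$ to the expectation. Since $N\ge n$,
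\[
    \frac{\E|M_g(\pi)|}{N}\le\frac59+\frac3K+o(1).
\]
Choose $K$ large, and then $n$ large.
\end{proof}

\section{Fixed Priority Orders}\label{sec:main}

We now combine the two constructions and symmetrize the resulting instance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H$ and $g$ from Theorem~\ref{thm:ties} with error $\varepsilon/2$, and apply Theorem~\ref{thm:simulation}. By \eqref{eq:longrun}, keeping sufficiently many periods gives a finite batched instance $I$ with $\OPT(I)>0$ and
\[
    \E[\ALG_\pi(I)]\le\Bigl(\frac59+\varepsilon\Bigr)\OPT(I)
\]
for a uniformly random $\pi$.

For each of the $N!$ permutations of $V$, make a copy of $I$ with the resources renamed by that permutation. Concatenate these copies, separating consecutive ones by $d$ empty batches, and call the result $I^*$. All resources are available at the start of each copy, so $\OPT(I^*)=N!\,\OPT(I)$. Executing a fixed order on all the copies is equivalent to executing each order once on $I$. Thus every order earns exactly $N!\,\E[\ALG_\pi(I)]$ on $I^*$. Lemma~\ref{lem:batches} converts $I^*$ into an instance with one request per time.
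\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inventory}]
Replace each request of $I^*$ by $c$ consecutive copies in the same batch. By induction over the original requests, the $c$ units of a resource are always used in the same batch, and all $c$ copies of a request go to the resource that served the original. So every $\ALG_\pi$ is multiplied by $c$, while $\OPT$ is multiplied by at least $c$. The conversion in Lemma~\ref{lem:batches} preserves conflicts, and therefore applies to each unit.
\end{proof}

\section{Discussion}\label{sec:discussion}

A fixed random order protects an algorithm only while the input cannot react to it. With reusable resources, an oblivious input can react: it records the order in the return times and exploits it for the rest of the horizon. This lowers the ratio of \Ranking{} to at most $5/9$. Any algorithm that beats $5/9$, including any future algorithm for heterogeneous or stochastic durations, must depart from greedy assignment in a fixed order.

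The exact ratio of \Ranking{} remains open. Our constant is not optimized, since \eqref{eq:capture} and \eqref{eq:total} both have slack for $y>0$. For eventually periodic inputs, Theorem~\ref{thm:simulation} and Proposition~\ref{prop:settle} reduce the question exactly to finding the worst greedy rule in random order. We do not know whether other inputs can be worse. Our instances also use a very large duration and horizon, and it would be interesting to know how well \Ranking{} performs when the duration is a small constant.

\section*{AI Disclosure}
This paper was written by an AI system. None of the proofs relies on a computer calculation.

\appendix

\section{Checking the Two Inequalities}\label{app:ineq}

We prove Lemma~\ref{lem:ineq}. All terminating decimals below are exact rational numbers.

\begin{proof}[Proof of \eqref{eq:capture}]
The function $(1-y)f(y)$ is decreasing, and $\varphi(y)=1$ for $y\ge5/7$. It therefore suffices to treat $y\le5/7$. Put $z=5/(5-2y)\in[1,7/5]$. Then
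\[
    \varphi(y)=yz,
    \qquad
    \varphi(y)-y=\frac25y^2z,
    \qquad
    y=\frac52\Bigl(1-\frac1z\Bigr).
\]
Substituting into \eqref{eq:S} gives
\[
    S(\varphi(y))-(1-y)f(y)
    =y^2\Bigl(-\frac25z+\frac29yz^3+\frac23(1-y)\Bigr)
    =y^2h(z),
\]
where
\[
    h(z)=\frac5{3z}-1-\frac25z+\frac59(z^3-z^2).
\]
This function is convex for $z\ge1$. Direct evaluation gives
\begin{align*}
    h(1.3)&=\frac{50}{39}-\frac{38}{25}+\frac{169}{600}>0.04,\\
    h'(1.3)&=-\frac{500}{507}-\frac25+\frac{247}{180}\in(-0.02,\,0).
\end{align*}
The tangent line at $1.3$ is therefore positive on $[1,7/5]$, and so is $h$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:total}]
Let $Q(y)=\Lambda(\psi(y))$. Since $S(y)-(1-y)f(y)=\frac29y^2(3-2y)$, the claim is equivalent to
\begin{equation}\label{eq:goal}
    (9-6y^2)\,Q(y)\le y^2(6-4y).
\end{equation}

\emph{Bounding $Q$.}
We have $Q(0)=0$ and
\[
    Q'(y)=\frac{5y}{5-3y}\cdot\frac{25}{(5+2y)^2}=\frac{y}{D(y)},
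    \qquad
    D(y)=1+0.2y-0.32y^2-0.096y^3.
\]
The function $D$ is concave on $[0,1]$, with $D(0)=1$ and $D(1)=0.784$. Hence $D\ge0.78$ there, and
\[
    \Bigl(1+\frac{y^3}3\Bigr)D(y)-1
    \ge0.2y-0.32y^2+0.16y^3
    =y\bigl(0.04+0.16(1-y)^2\bigr)\ge0.
\]
It follows that $Q'(y)\le y+y^4/3$, and so $Q(y)\le y^2/2+y^5/15$.

\emph{The remaining polynomial.}
To prove \eqref{eq:goal}, it now suffices to show that
\[
    6-4y-(9-6y^2)\Bigl(\frac12+\frac{y^3}{15}\Bigr)
    =\frac32-4y+3y^2-y\Bigl(\frac35y^2-\frac25y^4\Bigr)
\]
is nonnegative. The maximum of $\frac35u-\frac25u^2$ over all real $u$ is $9/40$. The displayed expression is therefore at least
\[
    \frac32-\frac{169}{40}y+3y^2.
\]
This quadratic is positive, because $(169/40)^2=17.850625<18$.
\end{proof}

\end{document}
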